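\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amssymb,enumitem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand\C{\mathbb C}
\newcommand\N{\mathbb N}
\newcommand\h{\mathbb H}
\newcommand\Q{\mathbf Q}
\newcommand\V{\mathcal V}
\newcommand\Ac{\mathcal A}
\newcommand\Bc{\mathcal B}
\newcommand\Ec{\mathcal E}
\newcommand\Hc{\mathcal H}
\newcommand\Nc{\mathcal N}
\newcommand\Tc{\mathcal T}
\newcommand\Zc{\mathcal Z}
\newcommand\pg{\mathfrak p}
\newcommand\sg{\mathfrak s}
\newcommand\SL{{\rm SL}_2(\C)}
\newcommand\Sp{{\rm Sp}_4(\C)}
\newcommand\wt{\widetilde}
\newcommand\wh{\widehat}

\title{Runge's theorem with poles for null curves in the special linear group}
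\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Special linear group, null curve, complex quadric, algebraic approximation, monodromy, Bryant surface}
\subjclass[2020]{32E30, 32H02, 53A10, 53C42}

\begin{document}

\begin{abstract}
We prove a Runge theorem with jet interpolation for proper null embeddings into $\SL$ on arbitrary compact subsets of arbitrary Riemann surfaces, open or compact. In the compact case the approximating curves are algebraic. The new poles can be confined to any open set meeting every hole. They are simple, except for one double pole in each hole where a $\mathbb Z_2$-valued obstruction is nonzero. This extends the theorem of Alarc\'on and Hidalgo for Runge sets in open surfaces. It follows from an approximation theorem for compact null curves in the three-dimensional quadric with arbitrary monodromy in $\Sp$. As an application, we characterize the surfaces of constant mean curvature $1$ in hyperbolic space that are limits of surfaces with smooth ends on a given compact Riemann surface.
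\end{abstract}
\maketitle

\section{Introduction}

A holomorphic immersion $F$ of a Riemann surface into $\SL$ is \emph{null} when the $1$-form $F^{-1}dF$ has nilpotent values. By Bryant \cite{B87}, the maps $FF^*$ locally describe all surfaces of constant mean curvature $1$ (CMC-1) in hyperbolic space $\h^3$. The approximation theory of these curves is due to Alarc\'on and Hidalgo. To state their theorem, call a relatively compact component of $M\setminus K$ a \emph{hole} of the compact set $K\subset M$.

\begin{theoremA}[{\cite[Theorem 1.1]{AH}}]
Let $K$ be a compact set without holes in an open Riemann surface $M$, and let $\Lambda,E\subset K$ be finite and disjoint. Let $F$ be meromorphic near $K$ with polar set $E$, a null immersion into $\SL$ off $E$, and injective on $\Lambda$. Given $\varepsilon>0$ and $k\in\N$, some proper holomorphic null embedding $\wt F:M\setminus E\to\SL$ satisfies
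\begin{equation}\label{eq:app}
\begin{gathered}
\wt F-F\text{ is holomorphic on }K,\qquad |\wt F-F|<\varepsilon\text{ on }K,\\
\wt F-F\text{ vanishes to order $k$ on }\Lambda\cup E.
\end{gathered}
\end{equation}
\end{theoremA}

For functions, one may allow $M$ to be compact and $K$ to have holes, at the price of poles in the holes. Our aim is to do the same for null embeddings and to determine which poles are needed.

A topological invariant enters. The nonzero nilpotent $2\times2$ matrices form a space with fundamental group $\mathbb Z_2$. A hole is \emph{odd} if the loop $F^{-1}dF(\dot\gamma)$ is contractible for an odd number of its boundary curves $\gamma$, and \emph{even} otherwise. Holes with rough boundary are treated in Section \ref{sec:pre}.

\begin{theorem}\label{th:intro}
Let $M$ be a Riemann surface, open or compact, and $K\subsetneq M$ any nonempty compact set. Let $\Lambda,E,F,\varepsilon,k$ be as in Theorem A, and let $U\subset M\setminus K$ be an open set meeting every hole of $K$. Then there are a finite set $P\subset U$ and a proper holomorphic null embedding
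\[
\wt F:M\setminus(E\cup P)\to\SL
\]
that satisfies \eqref{eq:app} and has a pole at each point of $P$. These poles are simple, apart from exactly one double pole in each odd hole.

If $M$ is compact, the image of $\wt F$ is a smooth algebraic curve, and the cardinality of $P$ can be any sufficiently large integer.
\end{theorem}

Theorem A is the case $U=\varnothing$. We use it to pass from compact to open surfaces; the compact case is proved without it. Two features of the statement cannot be improved (Proposition \ref{pr:sharp}). An odd hole forces a multiple pole. Moreover, the number of poles in a hole cannot be bounded, even if all pole orders are allowed, so $U$ cannot be replaced by a finite set.

We deduce Theorem \ref{th:intro} from Theorem \ref{th:main}, which concerns null curves in the projective closure $\Q$ of $\SL$ and allows any monodromy in $\Sp$. Monodromy is the reason why the Runge theorem for CMC-1 surfaces in \cite[Corollary 1.3]{AH} is restricted to simply connected sets. Theorem \ref{th:Bryant} gives a necessary and sufficient condition for approximation on domains of any topology in a compact Riemann surface. It implies the following.

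\begin{corollary}\label{co:Bryant}
Every conformal CMC-1 immersion of a compact bordered Riemann surface $K$ into $\h^3$ is a uniform limit on $K$ of complete conformal CMC-1 immersions $M\setminus P\to\h^3$ with smooth ends. Here $M\supset K$ is a fixed compact Riemann surface, and the finite sets $P$ can be placed in any given disc in $M\setminus K$.
\end{corollary}

In Euclidean space, algebraic approximation with prescribed poles of high order was established by Alarc\'on and L\'opez \cite{AL,AL2}. Such curves can be carried to $\SL$ by the birational map of Mart\'in, Umehara, and Yamada \cite{MUY}, which is the basic tool of \cite{AH}. This controls neither the position nor the order of the resulting poles, and it does not respect monodromy. Unbranched rational null curves in $\Q$ were studied by Bryant \cite{B19}, who showed that the degrees $5$ and $7$ do not occur. Bohle and Peters \cite{BP} related unbranched curves to smooth ends. For recent algebraic approximation theorems without a differential constraint, see \cite{DGX}.

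We first construct a compact null curve whose unwanted branch points have even order. To remove these and the double points, we attach small rational null curves in the form of clusters of two, four, or five poles. Killing obstructions by attaching rational curves is an idea from \cite{KMM,GHS}, and grafting was used for a Runge theorem in \cite{G}. The point specific to null curves is Lemma \ref{le:dense}: clusters of sizes two and four together kill all obstructions. Size five adjusts the parity of the degree. We also use period domination as in \cite{AF} and the spinor description of simple poles from \cite{KS}. We do not estimate the least possible number of poles.

\subsubsection*{Organization of the paper}
Section \ref{sec:pre} states three key lemmas, from which the main results are derived in Section \ref{sec:main}. The lemmas are proved in Sections \ref{sec:ext} to \ref{sec:end}. Section \ref{sec:cmc} treats CMC-1 surfaces.

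\section{Preliminaries and key lemmas}\label{sec:pre}

\subsection{Preliminaries and notation}
Riemann surfaces are connected. Compact domains are smoothly bounded and may be disconnected, and approximation on them is in the $\mathcal C^1$ sense. Curves and surfaces given on a compact set are defined on a neighbourhood of it. A \emph{coordinate disc} is a set $\Delta=\{|z|<1\}$, where $z$ is a coordinate near $\overline\Delta$. For $x,y\in\C^2$ we write $x\wedge y=x_1y_2-x_2y_1$. We use freely the Runge and Mergelyan theorems with interpolation for functions \cite{FFW}.

Let $\Q$ be the manifold of Lagrangian planes in the symplectic space $\C^4$. A symplectic basis gives a \emph{chart}, whose points are the graphs of symmetric $2\times2$ matrices $X$. The Pl\"ucker coordinates
\[
v=(x_0,\dots,x_4)=(1,X_{11},X_{12},X_{22},\det X)
\]
identify $\Q$ with the quadric $q:=x_1x_3-x_2^2-x_0x_4=0$ in $\mathbb{CP}^4$. The charts are the complements of the tangent hyperplane sections. We have $T_L\Q={\rm Sym}^2L^*$, and a tangent vector is \emph{null} if it is a square.

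A \emph{null curve} in $\Q$ is a nowhere locally constant holomorphic map with null derivative. It may have branch points. Away from these, in a chart we can locally write $X'=ss^T$ with a $\C^2$-valued \emph{spinor} $s$, and
\begin{equation}\label{eq:q}
q(v)=q(v')=0,\qquad q(v'')=\det X''=-(s\wedge s')^2.
\end{equation}
The curve is \emph{flat} if it lies in a line. This is equivalent to $s\wedge s'\equiv0$, and also to all its Lagrangian planes having a common nonzero vector. That vector then spans the kernel of the derivative.

Give $\C^2\oplus\C^2$ the difference of the two area forms. Taking graphs identifies $\SL$ with the complement in $\Q$ of a smooth hyperplane section $H$, compatibly with nullity. The order of a pole is the intersection multiplicity with $H$. In particular, a simple pole is not a branch point. Null curves contained in $H$ are flat.

Let $(\V,\nabla)$ be a flat symplectic vector bundle of rank $4$ on $M$, given by a representation $\pi_1(M)\to\Sp$. A \emph{null curve in $\Q(\V)$} is a section $f$ of the associated bundle of quadrics which is a null curve in every local parallel trivialization. It is given by a Lagrangian subbundle $L\subset\V$. For compact $M$, its \emph{degree} is $\deg L^*$. We call $\V$ \emph{trivial} if its monodromy is trivial. We call it \emph{split} if a parallel orthogonal decomposition $\V=\V_1\oplus\V_2$ into planes is given, so that the monodromy lies in $\SL\times\SL$. Then $H$ and the poles of $f$ are well defined.

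Let $\gamma$ be a smooth Jordan curve avoiding the branch points of $f$. The derivative of $f$ along $\gamma$ has local square roots in $L^*$. The \emph{parity} of $\gamma$ is $1$ if they close up along $\gamma$, and $0$ if they change sign. It is independent of the orientation and stable under $\mathcal C^1$-small changes. If $\gamma=\{|z|=1\}$ is mapped into a chart, the derivative along $\gamma$ is $izX'$. So the parity is $0$ exactly when $X'=ss^T$ with $s$ single valued on $\gamma$.

\begin{lemma}\label{le:par}
If $f$ is a null curve on a compact domain $W\ne M$, unbranched on $bW$, then the sum of the parities of the boundary curves equals the total branching order modulo $2$.
\end{lemma}

\begin{proof}
Take a nowhere vanishing holomorphic vector field $V$ on $W$. Then $\nabla_Vf=\phi s^2$, where $s$ is a nowhere vanishing section of $L^*$ and the divisor of the function $\phi$ is the branch divisor. If $\dot\gamma=\mu V$, the parity of $\gamma$ is $1+{\rm wind}(\mu)+{\rm wind}(\phi)$ modulo $2$. The numbers ${\rm wind}(\mu)$ add up to $\chi(W)$, which is congruent to the number of boundary curves.
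\end{proof}

Let $f$ be a null curve on a compact set $K$ and $W$ a hole. Choose a connected compact domain $W'\subset W$ so large that $f$ is defined and unbranched on $W\setminus\mathring W'$. We call $W$ \emph{even} or \emph{odd} according to the sum of the parities of the curves in $bW'$. By Lemma \ref{le:par} this is independent of $W'$, and only finitely many holes are odd.

\subsection{Key lemmas}
From now on $M$ is compact unless stated otherwise, $\Lambda\subset M$ is finite and nonempty, and null curves take values in $\Q(\V)$. Assumptions and conclusions about poles refer to the split case and are to be ignored otherwise. We always take $k$ larger than the branching orders and pole orders on $\Lambda$. By Hurwitz's theorem, a close approximation with the same $k$-jets on $\Lambda$ then creates no new branch points or poles.

\begin{lemma}[Extension]\label{le:ext}
Let $f$ be a null curve on a compact domain $K\ne M$, with all branch points and poles in $\Lambda\subset\mathring K$. Let $R$ be obtained from $M$ by removing one relatively compact coordinate disc from each hole of $K$. Then $f$ can be approximated on $K$ by nonflat null curves on $R$ with the same $k$-jets on $\Lambda$ and no branch points or poles outside $\Lambda$.
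\end{lemma}

\begin{lemma}[Filling]\label{le:fill}
Let $R\neq M$ be the complement of finitely many coordinate discs with disjoint closures. Let $f$ be a nonflat null curve on $R$ whose branch points lie in $\Lambda\subset\mathring R$, and suppose that all the discs are even. Then $f$ can be approximated on $R$ by null curves on $M$ with the same $k$-jets on $\Lambda$, whose branch points outside $\Lambda$ lie in $M\setminus R$ and have even order.
\end{lemma}

\begin{lemma}[Desingularization]\label{le:des}
Let $f$ be a nonflat null curve on $M$ and $\Omega\subset M\setminus\Lambda$ a nonempty open set. Suppose that the branch points outside $\Lambda$ lie in $\Omega$ and have even order. Given $\varepsilon>0$, there are null curves $\tilde f$ on $M$, of every sufficiently large degree, that are $\varepsilon$-close to $f$ on $M\setminus\Omega$, have the same $k$-jets on $\Lambda$, and satisfy the following.
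\begin{enumerate}[label=\rm(\roman*)]
\item Outside $\Lambda$, $\tilde f$ has no branch points and no multiple poles.
\item If $\V$ is trivial and $\tilde f(x)=\tilde f(y)$ with $x\ne y$, then $x,y\in\Lambda$.
\end{enumerate}
\end{lemma}

\section{Approximation by compact null curves}\label{sec:main}

\begin{theorem}\label{th:main}
Let $\V$ be a flat symplectic bundle of rank $4$ on a compact Riemann surface $M$. Let $f$ be a null curve in $\Q(\V)$ on a nonempty compact set $K\subsetneq M$, and let $\Lambda\subset K$ be a finite, possibly empty, set containing its branch points in $K$.

If all holes of $K$ are even, there is a neighbourhood $K'$ of $K$ with the following property. For every $\varepsilon>0$, every $k\in\N$, and every sufficiently large $d$, there is a null curve $\tilde f$ on $M$ of degree $d$ such that:
\begin{enumerate}[label=\rm(\alph*)]
\item $\tilde f$ is $\varepsilon$-close to $f$ on $K'$ and has the same $k$-jets on $\Lambda$.
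\item $\tilde f$ has no branch points outside $\Lambda$.
\item If $\V$ is trivial and $\tilde f(x)=\tilde f(y)$ with $x\ne y$, then $x,y\in\Lambda$.
\item If $\V$ is split, $\Lambda$ contains the poles of $f$ in $K$, and $U\subset M\setminus K$ is a given open set meeting every hole, then the poles of $\tilde f$ outside $\Lambda$ are simple and lie in $U$.
\end{enumerate}
Conversely, if a hole $W$ is odd, then every null curve on $M$ sufficiently close to $f$ on a given neighbourhood of $K$ has a branch point in $W$.
\end{theorem}

\begin{proof}[Proof assuming Lemmas \ref{le:ext}, \ref{le:fill}, and \ref{le:des}]
The converse follows from Lemma \ref{le:par}. For the direct statement, add a point to $\Lambda$ if it is empty. Outside the situation of (d), forget any splitting and put $U=M\setminus K$.

Take an open neighbourhood $O\neq M$ of $K$ on which $f$ has no branch points or poles outside $\Lambda$. Only finitely many holes $W_i$ meet $M\setminus O$. Choose connected compact domains $W_i'\subset W_i$ whose interiors contain $W_i\setminus O$ and meet $U$, and coordinate discs $\Delta_i\Subset U\cap\mathring W_i'$. Put
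\[
K'=M\setminus\bigcup_i\mathring W'_i,\qquad R=M\setminus\bigcup_i\Delta_i.
\]
Lemma \ref{le:ext} approximates $f$ on $K'$ by a nonflat curve on $R$. For this curve each $\Delta_i$ is even, by Lemma \ref{le:par} applied to $W_i'\setminus\Delta_i$. Now apply Lemma \ref{le:fill}, and then Lemma \ref{le:des} with $\Omega=\bigcup_i\Delta_i$. Neither step creates poles in $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:intro}]
Suppose first that $M$ is compact. In each odd hole choose a closed coordinate disc contained in $U$. Add it to $K$ and set $F=\left(\begin{smallmatrix}1&z^{-2}\\0&1\end{smallmatrix}\right)$ on it. As a curve in $\Q$, this has a branch point of order $1$ at the centre. By Lemma \ref{le:par}, all holes are now even.

Apply Theorem \ref{th:main} to the trivial split bundle, interpolating to high order on $\Lambda$, on $E$, and at the centres. This gives a meromorphic $\wt F$ with the stated poles. The difference $\wt F-F$ is holomorphic at the poles of $F$ and vanishes there to order $k$. It is small near them by the maximum principle, so \eqref{eq:app} holds. Off its poles $\wt F$ is an immersion, and it is injective by (c) and the injectivity of $F|_\Lambda$. It is proper because every removed point is a pole. Its image is algebraic by Chow's theorem, and $|P|$ differs from $d$ by a constant.

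Now let $M$ be open. The union $\wh K$ of $K$ and its holes is compact and has no holes. Embed a connected neighbourhood of $\wh K$ in a compact Riemann surface $M'$. Apply the compact case in $M'$ with the open set $(U\cap\wh K)\cup(M'\setminus\wh K)$, and let $P$ be the set of new poles in $\wh K$. Theorem A, applied to the resulting curve on $\wh K$ with polar set $E\cup P$, completes the proof.
\end{proof}

\begin{proposition}\label{pr:sharp}
Let $W$ be a hole of a compact domain $K$ in any Riemann surface $M$. Consider meromorphic maps $K\cup W\to\SL$ which are null immersions off their poles.
\begin{enumerate}[label=\rm(\roman*)]
\item If $W$ is odd for $F$, every such map sufficiently close to $F$ on $K$ has a multiple pole in $W$.
\item For every $n$, some holomorphic null embedding $K\to\SL$ is not a uniform limit on $K$ of such maps with at most $n$ distinct poles in $W$.
\end{enumerate}
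\end{proposition}

\begin{proof}
Part (i) follows from Lemma \ref{le:par}. For (ii), write locally
\[
F^{-1}F'=\begin{pmatrix}s_1s_2&-s_1^2\\s_2^2&-s_1s_2\end{pmatrix}.
\]
The Hopf differential $Q_F=(s'\wedge s)\,dz^2$ is holomorphic off the poles of $F$. It vanishes if $F$ is flat. Otherwise, with $\omega=s_2^2$,
\[
Q_F=\Big(\frac{F_{11}''}{F_{11}}-\frac{F_{11}'}{F_{11}}\,\frac{\omega'}{\omega}\Big)dz^2,
\]
so its poles are at most double (cf.\ \cite[Section 8]{AH}).

Choose a compact domain $W^+$ slightly larger than $\overline W$, with boundary in $\mathring K$. Let $h$ be a nonconstant holomorphic function on $W^+$; it takes each value at most $\mu$ times for some $\mu$. Suppose that $F_\nu\to F$ on $K$ and that $F_\nu$ has at most $n$ poles in $W$. There are polynomials $\pi_\nu$ of degree at most $2n$ and norm $1$ such that $\pi_\nu(h)Q_{F_\nu}$ is holomorphic on $W^+$. Pass to a subsequence with $\pi_\nu\to\pi\neq0$. By the maximum principle, $Q_F$ continues meromorphically to $W$ with at most $2n\mu$ poles.

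On the other hand, the null curve $\left(\begin{smallmatrix}z^{-2}&-4z/3\\z^{-1}&-z^2/3\end{smallmatrix}\right)$ from \cite{AH} has Hopf differential $-2z^{-2}dz^2$. Apply Theorem A on $M$ minus a point of $W$, interpolating this germ to high order at $2n\mu+1$ other points of $W$. The resulting curve is not such a limit.
\end{proof}

\section{Proof of Lemma \ref{le:ext}}\label{sec:ext}

\subsection{Deformations on a bordered surface}
Let $R\ne M$ be a connected compact domain with real analytic boundary, and $f$ a null curve on $R$ with all branch points in $\Lambda\subset\mathring R$. The kernels of the quadratic forms $\nabla f$ define a line subbundle of $L$, which extends across the branch points. Holomorphic vector bundles near $R$ are trivial and their extensions split. So there is a holomorphic symplectic frame $\Phi=(\Phi_1,\dots,\Phi_4)$ such that $\Phi_1,\Phi_2$ span $L$ and $\Phi_2$ spans the kernel. Then
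\begin{equation}\label{eq:frame}
\nabla\Phi=\Phi\begin{pmatrix}a&b\\ \theta E_{11}&-a^T\end{pmatrix},\qquad E_{11}=\begin{pmatrix}1&0\\0&0\end{pmatrix},
\end{equation}
where the divisor of the $1$-form $\theta$ is the branch divisor. Since $\nabla\Phi_2=a_{12}\Phi_1+a_{22}\Phi_2$, the curve is flat if and only if $a_{12}\equiv0$.

In this frame, sections near $f$ are graphs of symmetric matrix functions $\xi$. The derivative of such a section is $\theta E_{11}+\varrho$, where $\varrho=d\xi-a^T\xi-\xi a-\xi b\xi$. Hence nullity reads
\[
\Ec(\xi):=\varrho_{22}+\det\varrho/\theta=0.
\]
Let $\Ac$ be the Hilbert space of holomorphic functions on $\mathring R$ with boundary values in $W^{2,2}(bR)$ and zeros of order at least $k+1$ on $\Lambda$. Let $\Bc$ be the space of holomorphic $1$-forms with boundary values in $W^{1,2}$ and zeros of order at least $k$ on $\Lambda$. Then $\Ac\subset\mathcal C^1(R)$, the map $\Ec:\Ac^3\to\Bc$ is holomorphic, and
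\[
\Ec'(0)\xi=D\xi_{22}-2a_{12}\xi_{12},\qquad D=d-2a_{22}.
\]
For $\psi\in\Bc$, solve $Du=\psi$ on the universal cover with initial value $0$ at a point of $\Lambda$. The solution belongs to $\Ac$ exactly when it is single valued and vanishes on $\Lambda$. Thus $D:\Ac\to\Bc$ is injective, and its range is cut out by finitely many linear functionals that are continuous in the sup norm.

\begin{lemma}\label{le:man}
\begin{enumerate}[label=\rm(\roman*)]
\item If $f$ is nonflat, then $\Ec'(0)$ is onto, so $\Nc=\Ec^{-1}(0)$ is a Hilbert manifold near $f$. The vectors in $T_f\Nc$ take arbitrary values on any finite set $\Lambda'\subset\mathring R\setminus\Lambda$.
\item If $f$ is flat, it is a limit of nonflat curves in $\Ec^{-1}(0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Mergelyan's theorem, $\Bc$ is spanned by $D\Ac$ and the forms $\psi\in\Bc$ that are holomorphic near $R$. Given such a $\psi$, choose $u$ holomorphic near $R$ which, at each point of $\Lambda\cup\{a_{12}=0\}$, agrees to high order with the local solution of $Du=\psi$ vanishing there. Then $\xi_{22}=u$ and $\xi_{12}=(Du-\psi)/(2a_{12})$ belong to $\Ac$ and solve $\Ec'(0)\xi=\psi$.

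For the last assertion, choose $\xi\in\Ac^3$ with the given values on $\Lambda'$ and with $\Ec'(0)\xi$ vanishing to order $k$ there. Correct it using surjectivity with $\Lambda\cup\Lambda'$ in place of $\Lambda$.

(ii) Impose $\xi_{11}=0$ and restrict $\xi_{12}$ to a subspace of $\Ac$ of large finite dimension. Then $\Ec$ becomes a Fredholm map of index at least $4$, so its zero set is an analytic germ $Z$ of dimension at least $4$. Fix $x\in\mathring R\setminus\Lambda$. Assigning to $\xi\in Z$ the kernel line of the corresponding curve at $x$ gives a holomorphic map $Z\to\mathbb P(\V_x)\cong\mathbb{CP}^3$.

If the curve is flat, this line determines by parallel transport the kernel $[y_1:\dots:y_4]$ near $x$, written in the frame $\Phi$. Here $y_2\ne0$ for small $\xi$, and the equations $y_3=\xi_{12}y_2$ and $y_4=\xi_{12}y_1+\xi_{22}y_2$ determine $\xi$. So the map is injective on flat curves. It cannot be injective on a neighbourhood of $0$ in $Z$.
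\end{proof}

\subsection{Extension}
\begin{proof}[Proof of Lemma \ref{le:ext}]
Enlarge $\Lambda$ so that it meets every component of $K$. By Lemma \ref{le:man}(ii), applied on slightly larger domains, we may assume that $f$ is nonflat on every component.

\smallskip\noindent\emph{Step 1: Frames.}
We write $f=\Phi L_0$ near $K$, where $L_0\in\Q$ is fixed, $\Phi$ is a frame with structure group $G$, and
\[
A:=\Phi^{-1}\nabla\Phi=\theta e+\alpha.
\]
Here $\alpha$ is holomorphic with values in the stabilizer $\pg\subset\mathfrak g$ of $L_0$, and $e\in\mathfrak g$ induces a nonzero null vector at $L_0$.

If no splitting is given, take $G=\Sp$ and the frame \eqref{eq:frame}. In the split case, $f$ is the graph of a meromorphic map $F:\V_1\to\V_2$. Choose a holomorphic unimodular frame $\phi$ of $\V_1$ in which $F^{-1}\nabla F$ is strictly upper triangular. Take $G=\SL\times\SL$, $\Phi=(\phi,F\phi)$, and the graph of the identity for $L_0$, so that $\pg$ is the diagonal. In this case $\Phi$ and $\theta$ may have poles on $\Lambda$. In both cases $\theta$ has no zeros outside $\Lambda$.

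Along any arc in $K\setminus\Lambda$, in a parallel trivialization, the stabilizers $\Phi\pg\Phi^{-1}$ span $\mathfrak g$. To see this, consider their orthogonal complements for the Killing form. For $\mathfrak{sp}_4={\rm Sym}^2\C^4$ these are the spaces ${\rm Sym}^2L$, and a common nonzero element would give a vector common to all the planes $L$. In the split case they are $\{(y,-FyF^{-1})\}$. A common nonzero element would give a constant $y$ commuting with $F^{-1}dF$, which would then be a multiple of $y$. Either way $f$ would be flat.

Attach disjoint arcs to $K$ to get a deformation retract $S$ of an open neighbourhood $R'$ of $R$. The subalgebra $\pg$ is maximal, so $\mathfrak m=\C e+\pg$ generates $\mathfrak g$, and every element of $G$ is a product of exponentials of elements of $\mathfrak m$. We can therefore extend $\Phi$ over the arcs as a continuous, piecewise smooth frame for which $A$ is $\mathfrak m$-valued.

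\smallskip\noindent\emph{Step 2: Domination.}
Choose an embedded graph $\Gamma\subset S$ with vertex set $\Lambda$ which is a deformation retract of $S$. Let $A'$ be an $\mathfrak m$-valued form on $S$ such that $A'-A$ is holomorphic near $K$ and vanishes to a fixed high order on $\Lambda$. Then
\[
\nabla'=\nabla+\Phi(A'-A)\Phi^{-1}
\]
is a connection on $\V|_S$ without poles. Comparing its parallel transport with that of $\nabla$ along the $l$ edges of $\Gamma$ gives an element $\mathcal P(A')\in G^l$, with $\mathcal P(A)=1$.

Up to sign, the derivative of $\mathcal P$ at $A$ in a direction $\beta$ consists of the integrals of $\Phi\beta\Phi^{-1}$ over the edges. By Step 1, every value is attained by a continuous $\pg$-valued form on $\Gamma$ supported in $K\setminus\Lambda$. Mergelyan's theorem on $\Gamma$ then gives holomorphic $\pg$-valued forms $\beta_j$ on $R'$, vanishing to high order on $\Lambda$, such that $\zeta\mapsto\mathcal P(A+\sum\zeta_j\beta_j)$ is a submersion at $0$.

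\smallskip\noindent\emph{Step 3: Approximation and correction.}
Approximate $\alpha$ and $\theta$, uniformly near $K$ and in $L^1$ on the arcs, by forms $\alpha_1$ and $\theta_1$ on $R'$ agreeing with them to high order on $\Lambda$. We take $\alpha_1$ holomorphic and $\theta_1$ with the same divisor as $\theta|_K$. To obtain $\theta_1$, divide $\theta$ by a form on $R'$ with that divisor. Make the quotient continuous and zero free on $S$ by an $L^1$-small change on the arcs. Divide it by a zero free holomorphic function on $R'$ with the same winding numbers, and apply Mergelyan's theorem to the logarithm.

By Step 2, there is a small $\zeta$ such that $A'=\theta_1e+\alpha_1+\sum\zeta_j\beta_j$ satisfies $\mathcal P(A')=1$. Hence there is a gauge transformation $g$ over $S$ with $\nabla\circ g=g\circ\nabla'$ and $g=1$ on $\Lambda$. Near $K$ it is holomorphic, close to $1$, and equal to $1$ to high order on $\Lambda$. The frame $\Phi'=g\Phi$ solves $\nabla\Phi'=\Phi'A'$. It continues to a single valued solution on $R'\setminus\Lambda$, since this set retracts onto $S\setminus\Lambda$. The curve $\Phi'L_0$ equals $gf$ near $K$, and on $R'\setminus\Lambda$ it is a null immersion without poles.
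\end{proof}

\section{Proof of Lemma \ref{le:fill}}\label{sec:fill}

Let $R=M\setminus\bigcup_{i=1}^m\Delta_i$ and $f$ be as in Lemma \ref{le:fill}, and let $\Nc$ be the manifold of Lemma \ref{le:man}(i). Trivialize $\V$ near each $\overline\Delta_i$ by a parallel frame. The tangent hyperplanes meeting $f(b\Delta_i)$ depend on at most five real parameters, so $f(b\Delta_i)$ lies in a chart. Since $\Delta_i$ is even, $X'=ss^T$ near $b\Delta_i$ with $s$ single valued and zero free. We suppress the index $i$ on $z$, $X$, and $s$.

Let $\Hc=W^{1,2}(S^1,\C^2)=\Hc_+\oplus\Hc_-$, where $\Hc_+$ is spanned by the powers $z^j$ with $j\geq0$ and $\Hc_-$ by those with $j<0$. Each $g\in\Nc$ near $f$ has a spinor $s_g$ near $s$ on each circle. If $y$ is a smooth $\C^2$-valued function with $y^Ts=1$, then
\begin{equation}\label{eq:sg}
s_g=X_g'y\,/\sqrt{y^TX_g'y}.
\end{equation}
Thus the boundary spinors define a holomorphic map $\sg:\Nc\to\Hc^m$.

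The components of $s$ are linearly independent. So $\Sigma=\{\sigma\in\Hc:\oint\sigma\sigma^Tdz=0\}$ is a manifold of codimension $3$ near $s$, with tangent space
\[
\Tc_i=\Big\{\sigma\in\Hc:\oint(s\sigma^T+\sigma s^T)\,dz=0\Big\}.
\]
The map $\sg$ takes values in $\Sigma^m$. Put $\Tc=\bigoplus_i\Tc_i$.

\begin{lemma}\label{le:Fred}
The subspace $d\sg(T_f\Nc)+\Hc_+^m$ is closed and of finite codimension in $\Hc^m$.
\end{lemma}

\begin{proof}
An element $\sigma\in\Tc\cap\Hc_-^m$ extends holomorphically to collars of $bR$ in $R$. There $\int(s\sigma^T+\sigma s^T)dz$ is a single valued variation of $X$ solving the linearized null equation. Let $\xi_\sigma$ be its expression in the frame \eqref{eq:frame}. Let $\chi$ be a cutoff function supported in the collars and equal to $1$ near $bR$.

Using a Cauchy kernel near $R$, solve $\bar\partial u_\sigma=\xi_\sigma\bar\partial\chi$ linearly in $\sigma$, with $u_\sigma$ vanishing to order $k+1$ on $\Lambda$. The support of $\bar\partial\chi$ is compact in the open collars. So by Montel's theorem $\sigma\mapsto u_\sigma$ is a compact operator into $\mathcal C^3(R)$.

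Now $\chi\xi_\sigma-u_\sigma\in\Ac^3$, and its image under $\Ec'(0)$ equals $-\Ec'(0)u_\sigma$ near $bR$. This image therefore depends compactly on $\sigma$. Correcting by a bounded right inverse of $\Ec'(0)$ gives $J\sigma\in T_f\Nc$. By \eqref{eq:sg}, the operator $\sigma\mapsto d\sg(J\sigma)-\sigma$ is compact. Hence $(\sigma,h)\mapsto d\sg(J\sigma)+h$ is a Fredholm operator from $(\Tc\cap\Hc_-^m)\oplus\Hc_+^m$ to $\Hc^m$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:fill}]
Let $\Pi_N$ be the projection of $\Hc^m$ onto the closed span of the powers $z^j$ with $j<-N$. Laurent polynomials are dense in $\Hc$, so by Lemma \ref{le:Fred} the map $\Pi_N\circ\sg$ is a submersion at $f$ for some $N$. By density again, there are $g\in\Nc$ arbitrarily close to $f$ for which $\Pi_N\sg(g)$ consists of Laurent polynomials.

The spinors of such a $g$ extend meromorphically to the discs, with poles only at the centres. They belong to $\Sigma$, so $X_g$ also extends meromorphically. Thus $g$ extends to a null curve on $M$. Its spinor in each disc is single valued, so every branch point there, including the centre if it is one, has even order by Lemma \ref{le:par}.
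\end{proof}

\section{Clusters of poles}\label{sec:clu}

In this section, poles of $s$ and $X$ refer to a chart and are unrelated to $H$. Suppose that $s=y/\zeta+O(\zeta)$ with $y\ne0$, so that $s$ has a simple pole without constant term. Then $X=-yy^T/\zeta+O(1)$ is single valued, and $\det X$ has at most a simple pole. The curve in $\Q$ crosses $\{x_0=0\}$ transversally and is unbranched there.

Let $n\in\{2,4,5\}$. For a holomorphic $\C^2$-valued function $c=\sum c_j\zeta^j$ and small $\lambda\in\C$, define
\begin{equation}\label{eq:T}
T_{n,\lambda}c=c+\frac{\lambda}{\zeta^n-\lambda}\sum_{2j\ne n-1}\frac{2n}{n-1-2j}\,c_j\zeta^j.
\end{equation}
We call $c$ \emph{admissible} if $n$ is even, or if $n=5$ and $c_2=0$.

For admissible $c$ and $\lambda\neq0$, the constant term of $T_{n,\lambda}c$ vanishes at every root of $\zeta^n=\lambda$. Indeed, for $h/(\zeta^n-\lambda)$ this means that $2\zeta h'-(n-1)h$ vanishes at the roots. For $c=\zeta^j$ we have
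\[
h=\zeta^{n+j}+\lambda\,\frac{n+1+2j}{n-1-2j}\,\zeta^j,\qquad
2\zeta h'-(n-1)h=(n+1+2j)\,\zeta^j(\zeta^n-\lambda).
\]

\subsection{The shape of a cluster}
Take $c=(1,w)$ and $\lambda=1$, in a variable $w$. Put $u=w^n$, $a=\frac{n+1}{n-1}$, and $b=\frac{n+3}{n-3}$. Then $T_{n,1}c=(u+a,\,w(u+b))/(u-1)$. Integration gives the null immersion $f_*:\C\to\Q$,
\begin{equation}\label{eq:model}
f_*=\Big[u-1:w(u-a^2):\tfrac12w^2(u-ab):\tfrac13w^3(u-b^2):\tfrac1{12}w^4(u-a^2b^2)\Big].
\end{equation}

\begin{lemma}\label{le:model}
For $n=2,4,5$, the map $f_*$ is injective and omits $[0:0:0:0:1]$.
\end{lemma}

\begin{proof}
The numbers $1,a^2,ab,b^2,a^2b^2$ are distinct. So at most one coordinate vanishes at any $w\ne0$, while $f_*(0)=[1:0:0:0:0]$. It remains to exclude $f_*(\mu w)=f_*(w)$ with $w\neq0$ and $\mu\ne0,1$.

If $\mu^n=1$, two consecutive nonzero coordinates give $\mu=1$. Hence $\tilde u=\mu^nu$ differs from $u$, and no coordinate vanishes. Comparing $x_1x_3/x_2^2$ gives $u\tilde u=a^2b^2$. Write $u=ab/y$ and $\tilde u=aby$, so that $\mu^n=y^2\ne1$. Comparing $x_1/x_2$ and $x_0/x_2$ gives
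\[
\mu=\frac{by-a}{ay-b},\qquad\mu^2=\frac{aby-1}{y-ab}.
\]
Eliminating $\mu$ and cancelling the factor $y+1$ yields
\[
(b^2-a^3b)(y^2-y+1)+(a^2+2a^2b^2-2ab-ab^3)\,y=0.
\]
For $n=2,4,5$, the pair $(y+y^{-1},\mu+\mu^{-1})$ is therefore
\[
(-22/5,\,-14/5),\qquad(142/7,\,38/7),\qquad(29/2,\,7/2),
\]
respectively. In each case $\mu^n+\mu^{-n}\ne y^2+y^{-2}$. This is clear for $n=2$, and for $n=4,5$ the reduced denominators differ.
\end{proof}

\begin{lemma}\label{le:clu}
Let admissible functions $c^\nu$ converge uniformly to $c$ on a disc about $0$, with $c(0)\wedge c'(0)\ne0$, and let $0\neq\lambda_\nu\to0$. Let $f_\nu$ be null curves with spinors $T_{n,\lambda_\nu}c^\nu$, converging off $0$ to a curve $f$ with spinor $c$. Let $\zeta_\nu\neq\zeta_\nu'$ be points tending to $0$.
\begin{enumerate}[label=\rm(\roman*)]
\item For large $\nu$, $f_\nu$ is unbranched at $\zeta_\nu$, and $f_\nu(\zeta_\nu)\ne f_\nu(\zeta_\nu')$.
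\item Every limit point of $f_\nu(\zeta_\nu)$ lies on the tangent line of $f$ at $0$.
\item For large $\nu$, a given hyperplane not containing $f(0)$ is met by $f_\nu$ at exactly $n$ points near $0$, all transversally.
\end{enumerate}
\end{lemma}

\begin{proof}
After a convergent sequence of linear changes of the spinors, we may assume $c^\nu=(1,\zeta)+O(\zeta^2)$. Write $\lambda_\nu=\epsilon^n$ and $\zeta=\epsilon w$, and set
\[
\wh X_{ij}(w)=\epsilon^{1-i-j}\big(X_\nu(\epsilon w)-X_\nu(0)\big)_{ij}.
\]
This defines a curve $\wh f_\nu$ which differs from $f_\nu(\epsilon\,\cdot)$ by an automorphism of $\Q$. By \eqref{eq:T}, its spinor $\hat s$ tends to that of $f_*$ off the poles. The holomorphic maps $(u-1)(1,\wh X,\det\wh X)$ then converge on all of $\C$ to the vector in \eqref{eq:model}. So $\wh f_\nu\to f_*$ locally uniformly. The spinors of $f_\nu$ are uniformly bounded near $0$ on $|\zeta|\geq2|\epsilon|$, whence $X_\nu(0)\to X(0)$. We may thus assume $X_\nu(0)=0$.

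As $w\to\infty$ and $\epsilon w\to0$, formula \eqref{eq:T} gives $\hat s_1\sim1$ and $\hat s_2\sim w$. Integrating radially from $|w|=2$, we get
\begin{equation}\label{eq:neck}
\wh X_{11}\sim w,\quad\wh X_{12}\sim w^2/2,\quad\wh X_{22}\sim w^3/3,\quad\det\wh X\sim w^4/12.
\end{equation}

Pass to a subsequence along which the rescaled points $w_\nu,w_\nu'$ converge in $\C\cup\{\infty\}$. If both limits are finite, (i) holds because $f_*$ is an injective immersion. If $w_\nu\to\infty$, then $\hat s(w_\nu)\ne0$ and $\wh f_\nu(w_\nu)\to[0:0:0:0:1]$. This settles the case of exactly one infinite limit. If both are infinite, join the two points by a circular arc and a radial segment of total length at most $3|w_\nu-w'_\nu|$. Along this path $\wh X_{11}'=1+o(1)$, so $\wh X_{11}$ separates them.

The tangent line is $\{x_2=x_3=x_4=0\}$, and the coordinates of $f_\nu$ and $\wh f_\nu$ are related by $x_j=\epsilon^j\hat x_j$. The first two coordinates of $f_*$ have no common zero, which gives (ii) for bounded $w_\nu$. If $w_\nu\to\infty$, then $X_\nu(\zeta_\nu)\to0$ by \eqref{eq:neck}.

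Finally, let the linear form $\eta$ define the hyperplane. By Hurwitz's theorem, $(\zeta^n-\lambda_\nu)\,\eta(1,X_\nu,\det X_\nu)$ has $n$ zeros near $0$. Divided by $\lambda_\nu$ and written in the variable $w$, it tends to a nonzero multiple of $w^n-1$. So the zeros are simple.
\end{proof}

\subsection{The variations produced by clusters}
Let $s$ be holomorphic on the closed unit disc, with $s\wedge s'\not\equiv0$. For $n=2,4$ and $0<|p|<1$, take $\zeta=z-p$. The principal part of $\partial_\lambda T_{n,\lambda}s$ at $\lambda=0$ is
\[
\pi_{n,p}=\sum_{j<n}\frac{2n}{n-1-2j}\,\frac{s^{(j)}(p)}{j!}\,(z-p)^{j-n}.
\]
Let $\hat\pi_{n,p}$ be $\pi_{n,p}$ minus its Taylor polynomial of degree $2$ at $z=0$.

\begin{lemma}\label{le:dense}
The closed span in $\Hc$ of $z^3\Hc_+$ and all the $\hat\pi_{2,p}$ and $\hat\pi_{4,p}$ contains every $\sigma$ with $\oint(s\sigma^T+\sigma s^T)dz=0$.
\end{lemma}

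\begin{proof}
Let $\ell$ be a continuous functional vanishing on the span. Subtracting from $1/(z-p)$ its Taylor polynomial of degree $2$ leaves $z^3/(p^3(z-p))$. Define a holomorphic map $\tau$ from the punctured disc to $\C^2$ by
\begin{equation}\label{eq:tau}
y\wedge\tau(p)=\ell\Big(\frac{z^3y}{p^3(z-p)}\Big)=\sum_{j\ge-3}\ell(z^{-j-1}y)\,p^j,\qquad y\in\C^2.
\end{equation}
Differentiating in $p$, we find
\[
\ell(\hat\pi_{n,p})=2n\sum_{i+j=n-1}\frac{s^{(j)}(p)\wedge\tau^{(i)}(p)}{(i-j)\,i!\,j!}.
\]
The cases $n=2$ and $n=4$ give the identities
\[
s\wedge\tau'-s'\wedge\tau=0,\qquad
(s\wedge\tau'''-s'''\wedge\tau)+9(s'\wedge\tau''-s''\wedge\tau')=0.
\]
Differentiating the first identity twice gives the second with $1$ in place of $9$. Hence $s'\wedge\tau''=s''\wedge\tau'$.

Where $s\wedge s'\ne0$, define a matrix function $C$ by $\tau=Cs$ and $\tau'=Cs'$. Then $C's=0$. The first identity says that ${\rm tr}\,C=0$, and then $s'\wedge\tau''=s''\wedge\tau'$ says that $s'\wedge C's'=0$. So $C'$ is traceless, kills $s$, and has $s'$ as an eigenvector. Therefore $C'=0$, and $\tau=Cs$ everywhere with $C$ constant and traceless.

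By \eqref{eq:tau}, $\ell(\sigma)=\frac1{2\pi i}\oint\sigma\wedge Cs\,dz$ for Laurent polynomials $\sigma$, and hence for all $\sigma\in\Hc$. Since ${\rm tr}\,C=0$, the integrand is symmetric in $\sigma$ and $s$. It is thus a linear combination of the entries of $s\sigma^T+\sigma s^T$, and the Hahn--Banach theorem applies.
\end{proof}

The last lemma of this section keeps a cluster away from the rest of the curve.

\begin{lemma}\label{le:tan}
Let $f:M\to\Q$ be a nonflat null curve with tangent lines $\ell_p$. Let $g:N\to\Q$ be any compact null curve, possibly $f$ itself or a line. Then $\ell_p\cap g(N)\subset\{f(p)\}$ for all but finitely many $p$.
\end{lemma}

\begin{proof}
The relation $g(y)\in\ell_p$ is algebraic. If the assertion failed, there would be local holomorphic functions $y(p)$ and $\mu(p)$ with $g(y(p))=[v'(p)+\mu(p)v(p)]$. Since $g$ is null, $q((v'+\mu v)')=0$. But \eqref{eq:q} and its derivatives give $q((v'+\mu v)')=q(v'')\not\equiv0$.
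\end{proof}

\section{Completion of the proofs}\label{sec:end}

It remains to prove Lemma \ref{le:des}. Let $f$ be as in its statement.

\subsection{The matching problem}
Choose coordinate discs $\Delta_1,\dots,\Delta_m\Subset\Omega$, $m\geq1$, with disjoint closures. We require that each $f(\overline\Delta_i)$ lie in a chart and that every branch point outside $\Lambda$ be the centre of a disc. The branching orders are even, so $X'=ss^T$ on $\overline\Delta_i$ with $s$ holomorphic and vanishing at most at the centre. Section \ref{sec:fill} applies to $R=M\setminus\bigcup\Delta_i$. Fix a finite set $\Lambda'\subset\mathring R\setminus\Lambda$.

A \emph{list} is a finite family of pairs $(n_j,p_j)$, where $n_j\in\{2,4\}$ and the $p_j$ are distinct points of the punctured discs. In a disc where $s''(0)=0$ we also allow the pair $(5,0)$.

Consider the pairs belonging to one disc, and choose small disjoint discs $D_j$ about the $p_j$. On absolutely convergent power series on $\overline D_j$, decompose $T_{n_j,\lambda_j}=T_j^++T_j^-$ into the holomorphic part and the sum of the principal parts. These operators depend holomorphically on $\lambda_j$, and $T_j^+={\rm id}$ and $T_j^-=0$ at $\lambda_j=0$. So for $h\in\Hc_+$ and small $\lambda=(\lambda_j)$, the equations
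\[
T_j^+c^j=h+\sum_{l\ne j}T_l^-c^l\quad\text{on }D_j
\]
determine functions $c^j$ holomorphically in $(\lambda,h)$. The spinor
\[
s_{\lambda,h}=h+\sum_lT_l^-c^l
\]
equals $T_{n_j,\lambda_j}c^j$ on $D_j$ and is holomorphic elsewhere in the disc. For even $n_j$, its derivative in $\lambda_j$ at $(0,s)$ is $\pi_{n_j,p_j}$.

If $(5,0)$ occurs, we restrict $(\lambda,h)$ to the set where the corresponding $c^j$ is admissible. At $\lambda=0$ the condition is $h''(0)=0$. So this set is a submanifold through $(0,s)$ on which $\lambda$ is a submersion. A variation that keeps the corresponding $\lambda_j$ zero is tangent to it if the resulting variation $\sigma$ of the spinor has $\sigma''(0)=0$.

In all cases $s_{\lambda,h}s_{\lambda,h}^T$ has no residues, so $s_{\lambda,h}\in\Sigma$. Let $\Zc$ be the set of data, consisting of $g\in\Nc$ and one pair $(\lambda,h)$ for each disc, such that $s_g=s_{\lambda,h}$ on every circle. Integrating the spinors extends $g$ to a null curve on $M$. As the data tend to those of $f$, these curves converge to $f$ locally uniformly off the points $p_j$. For a tangent vector to $\Zc$, denote by $\xi$, $\dot\lambda_j$, and $\sigma$ the variations of $g$, $\lambda_j$, and $s_{\lambda,h}$.

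\begin{claim}\label{cl:Z}
There is a nonempty list with $n_j\in\{2,4\}$ having the following property, which persists when its points are moved slightly. For every list containing it, $\Zc$ is a manifold near $f$, and each of these linear maps on $T_f\Zc$ is surjective: $\dot\lambda_j$, for any one $j$; $\xi|_{\Lambda'}$; and $\sigma(0)$, for any disc without the pair $(5,0)$.
\end{claim}

\begin{proof}
Let $T'=\{\xi\in T_f\Nc:\xi|_{\Lambda'}=0\}$. By Lemma \ref{le:Fred}, $d\sg(T')+(z^3\Hc_+)^m$ has finite codimension in $\Tc$. Being the range of a bounded operator, it is closed. By Lemma \ref{le:dense}, finitely many vectors $\hat\pi_{n,p}\in\Tc$ span the quotient. This is an open condition on the points $p$. Take a nonempty such family twice, and move the points so that they are distinct.

For any larger list, the two maps into $\Sigma^m$ that define $\Zc$ are transverse, so $\Zc$ is a manifold. Start with any variation of the data. Its mismatch on the circles lies in $\Tc$. It can be cancelled using $T'$, $(z^3\Hc_+)^m$, and either one of the two families. This changes neither $\xi|_{\Lambda'}$, nor $\sigma(0)$, nor the $\dot\lambda_j$ outside that family. Together with Lemma \ref{le:man}(i), this gives the surjectivity.
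\end{proof}

We always choose the points of a list in general position, in the following sense. We have $s\wedge s'\ne0$ at $p_j$, and $p_j$ is not a pole of $f$. If $\V$ is trivial, we choose the points successively, using Lemma \ref{le:tan}, so that
\begin{equation}\label{eq:gen}
\ell_{p_j}\cap f(M)=\{f(p_j)\},\qquad\ell_{p_j}\cap\ell_{p_l}=\varnothing\quad(j\ne l).
\end{equation}
If in addition $f$ is generically injective, we require that $f^{-1}(f(p_j))=\{p_j\}$.

Below, $t\mapsto f_t$ is a holomorphic disc in $\Zc$ with $f_0=f$, and $t\ne0$ is small. Its tangent vector is chosen outside the zero sets of finitely many nonzero polynomials, specified as they are needed. In particular all $\dot\lambda_j\ne0$, so Lemma \ref{le:clu} applies at every $p_j$. Counting the zeros of $x_0$ in the discs $D_j$ gives
\begin{equation}\label{eq:deg}
\deg f_t=\deg f+\sum_jn_j.
\end{equation}

\subsection{Proof of Lemma \ref{le:des}}
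We deform $f$ twice.

\smallskip\noindent\emph{First deformation.}
Use the list of Claim \ref{cl:Z} with $\Lambda'=\varnothing$. In each disc write $s=z^\mu\tilde s$ with $\tilde s(0)\ne0$, and require that $\tilde s(0)\wedge\sigma(0)\ne0$. On a fixed neighbourhood of the centre, the spinor $s_t$ of $f_t$ then satisfies
\[
\tilde s\wedge s_t=t\,\tilde s\wedge\sigma+O(t^2)\neq0.
\]
Together with Lemma \ref{le:clu}(i), this shows that $f_t$ has no branch points outside $\Lambda$.

If $\V$ is trivial, $f_t$ is also generically injective. Indeed, let $x_t\to p_1$ be a pole of $s_t$. The limit points of $f_t(x_t)$ lie in $\ell_{p_1}\setminus\{f(p_1)\}$. By \eqref{eq:gen} and Lemma \ref{le:clu}(i),(ii), $x_t$ is the only preimage of $f_t(x_t)$. As $f_t$ is unbranched there, it has degree one onto its image. Replace $f$ by $f_t$.

\smallskip\noindent\emph{Second deformation.}
If $\V$ is trivial, there are now only finitely many pairs $x\ne y$ with $f(x)=f(y)$. Let $x,y\in\Lambda$ have the same image, allowing $x=y$. Use a chart at that image and coordinates centred at $x$ and $y$. For $x'$ near $x$ and $y'$ near $y$, put $r=\max(|x'|,|y'|)$. Apply the Nullstellensatz to $f(x')-f(y')$, or to the divided difference if $x=y$. After increasing $k$, we get $C>0$ with
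\begin{equation}\label{eq:Loj}
|f(x')-f(y')|\ge
\begin{cases}C\,r^k&\text{if }x\ne y,\\ C\,|x'-y'|\,r^k&\text{if }x=y.\end{cases}
\end{equation}

Let $\Lambda'$ consist of the points outside $\Lambda$ that are double points (if $\V$ is trivial) or multiple poles (if $\V$ is split). Use a single disc $\Delta\Subset\Omega\setminus\Lambda'$, with centre in general position. We can arrange that $s''(0)=0$. Indeed, if $s=\sum s_jz^j$, the substitution $z\mapsto z+\beta z^2+\gamma z^3$ changes the quadratic coefficient of the spinor to $s_2+2\beta s_1+\frac12(3\gamma-\beta^2)s_0$, and $s_0,s_1$ are independent. We then shrink the disc.

Take the list of Claim \ref{cl:Z}, add any number of pairs $(2,p)$, and optionally add $(5,0)$. By \eqref{eq:deg}, this realizes every sufficiently large degree. As before, $f_t$ is unbranched outside $\Lambda$.

At a multiple pole $x\in\Lambda'$, require $\xi(x)$ to be transverse to $H$. In a suitable coordinate, the equation of $H$ pulls back under $f_t$ to $z^\mu+t\phi(z,t)$ with $\phi(0,0)\ne0$. Its zeros near $x$ are simple. The poles near the points $p_j$ are simple by Lemma \ref{le:clu}(iii). This proves (i).

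Finally, let $\V$ be trivial. Suppose that $f_t(x_t)=f_t(y_t)$ along a sequence $t\to0$, where $x_t\ne y_t$ are not both in $\Lambda$. We may assume $x_t\to x$ and $y_t\to y$. If $x=p_j$, then general position and Lemma \ref{le:clu}(ii) force $y=p_j$, contrary to Lemma \ref{le:clu}(i). So neither limit is a point of the list, and $f(x)=f(y)$. There are three cases.

If $x=y\notin\Lambda$, we contradict the fact that $f$ is an immersion at $x$.

If $x,y\in\Lambda$, then $f_t-f=O(t\,z^{k+1})$ near these points, with derivative $O(t\,z^k)$. This contradicts \eqref{eq:Loj}.

Otherwise $x\ne y$ and, say, $x\in\Lambda'$. The germ $(x',y')\mapsto f(x')-f(y')$ has an isolated zero at $(x,y)$. It is therefore finite, and its image is a surface germ in $\C^3$. Since
\[
f(x_t)-f(y_t)=t\,(\xi(y)-\xi(x))+o(t),
\]
the vector $\xi(y)-\xi(x)$ lies in the tangent cone of this surface, a proper algebraic subset of $\C^3$. Either $y\in\Lambda'$, or $y\in\Lambda$ and $\xi(y)=0$. So by Claim \ref{cl:Z}, the choice of the tangent vector excludes this for each of the finitely many pairs $(x,y)$.

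This proves (ii) and completes the proofs of Lemma \ref{le:des} and Theorems \ref{th:main} and \ref{th:intro}.\qed

\section{CMC-1 surfaces with smooth ends}\label{sec:cmc}

We orient CMC-1 surfaces so that a conformal CMC-1 immersion $\varphi$ is locally $FF^*$ with $F$ a holomorphic null immersion \cite{B87}. The lift $F$ is unique up to right multiplication by ${\rm SU}_2$. So $\varphi$ determines a flat ${\rm SU}_2$-bundle $\mathcal W_\varphi$ and a null curve $F:\mathcal W_\varphi\to\C^2$ in the split bundle $\mathcal W_\varphi\oplus\C^2$. In particular, parities are defined.

A punctured disc end is \emph{smooth} if, in the ball model, $\varphi$ extends through the ideal boundary as a conformal immersion. We use two facts proved by Bohle and Peters \cite[Section 3]{BP}. At a smooth end, the lift is single valued and extends to an immersion into $\Q$. Conversely, a simple pole of a null immersion gives a smooth end, asymptotic to a horosphere.

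\begin{theorem}\label{th:Bryant}
Let $M$ be a compact Riemann surface, $K\subsetneq M$ a nonempty compact domain, and $\varphi:K\to\h^3$ a conformal CMC-1 immersion. The following are equivalent.
\begin{enumerate}[label=\rm(\roman*)]
\item $\varphi$ is a uniform limit on $K$ of conformal CMC-1 immersions $M\setminus P\to\h^3$ with smooth ends, where the sets $P\subset M\setminus K$ are finite.
\item $\mathcal W_\varphi$ extends to a flat ${\rm SU}_2$-bundle on $M$, and every hole of $K$ is even.
\end{enumerate}
If these hold, the approximating immersions can be chosen to agree with $\varphi$ to any given order on a finite subset of $K$. Their ends can be taken horospherical, in any sufficiently large number, and within any open set $U\subset M\setminus K$ meeting every hole.
\end{theorem}

\begin{proof}
Assume (ii), and let $\mathcal W$ be an extension. Apply Theorem \ref{th:main}, including (d), to $\V=\mathcal W\oplus\C^2$. This gives a meromorphic null immersion $\wt F:\mathcal W\to\C^2$ with $d$ simple poles, all in $U$. Its monodromy is unitary, so $\wt F\wt F^*$ is single valued and has all the stated properties.

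Conversely, let $\varphi_\nu\to\varphi$ be as in (i). The bundles $\mathcal W_{\varphi_\nu}$ extend to $M$, and the lifts $F_\nu$ are unbranched null curves on $M$. Since $|F_\nu|^2={\rm tr}\,\varphi_\nu$, a subsequence of the lifts converges to a lift of $\varphi$ on the universal cover of each component of $\mathring K$. The space ${\rm Hom}(\pi_1(M),{\rm SU}_2)$ is compact, so we may assume that the monodromies converge too. Their limit gives an extension of $\mathcal W_\varphi$. The parities of curves in $\mathring K$ parallel to $bK$ are eventually the same for $F_\nu$ as for $F$. By Lemma \ref{le:par}, every hole is even.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:Bryant}]
Let $M$ be the double of a slightly larger bordered surface. Then $K$ is a retract of $M$, so $\mathcal W_\varphi$ extends. The only hole has boundary $bK$, and it is even by Lemma \ref{le:par} applied to $K$. Hence Theorem \ref{th:Bryant} applies. The approximating immersions are proper, and therefore complete.
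\end{proof}

\end{document}
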